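\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,mathtools}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}
\usepackage[nameinlink,noabbrev,capitalize]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\crefname{question}{Question}{Questions}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tOm}{\widetilde{\Omega}}

\title{Chains Cannot Beat the Fiat--Naor Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose we want to invert a function $f:[N]\to[N]$ using $T$ queries and $M\ge\sqrt N$ bits of advice. Hellman's chains achieve $TM^2\approx N^2$ when $f$ is uniformly random. For arbitrary $f$, the best known tradeoff is $TM^2(M+T)\approx N^3$, due to Fiat and Naor for $T\le M$ and to Golovnev, Guo, Peters, and Stephens-Davidowitz for $T>M$. Barkan, Biham, and Shamir [CRYPTO 2006] proved that the first tradeoff is optimal among chain-based algorithms. We prove that the second one is as well, up to polylogarithmic factors, answering a question of Sieradzki. Our model lets an algorithm abandon wrong guesses early, so it also shows that the checkpoints of Naor and Sieradzki can save at most a polylogarithmic factor.
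\end{abstract}

\section{Introduction}

Let $f:[N]\to[N]$ be given as an oracle. We may study $f$ for as long as we like and write down $M$ bits of advice. Later we receive a challenge $y$ and must find a preimage using $T$ queries. How small can $M$ and $T$ be?

Hellman's approach is to build \emph{chains}, in which each answer of $f$ determines the next query, and to store only where they start and end. Given $y$, we guess a small amount of hidden state, such as a table number. We then walk forward to an endpoint and rebuild the chain from its start. The approach is limited by the fact that two chains merge once they reach the same image in the same hidden state. Merges are most frequent when $f$ has \emph{heavy} images, meaning images with many preimages. Accordingly, the known tradeoffs for random and for arbitrary functions differ.

\begin{theorem}[\cite{Hel80,FN99,GGPS23}]
\label{thm:upper}
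Let $\sqrt N\le M\le N$. A uniformly random function can be inverted with $TM^2=\tO(N^2)$. Every function can be inverted with
\[TM^2(M+T)=\tO(N^3).\]
\end{theorem}

For $T\le M$, the second bound is the tradeoff $TM^3=\tO(N^3)$ of Fiat and Naor. At $T=M$, the two bounds give $N^{2/3}$ and $N^{3/4}$. Inverters for arbitrary functions have been used in data structures \cite{GGHPV20} and in meta-complexity \cite{HIW24,MP24}, so one would like to know whether this gap is real.

For unrestricted algorithms, the best lower bound is Yao's $TM=\tOm(N)$ \cite{Yao90}, and a sufficient improvement would imply new circuit lower bounds \cite{CK19}. Barkan, Biham, and Shamir \cite{BBS06} therefore introduced a model of chain-based algorithms, which contains Hellman's tables and rainbow tables \cite{Oec03}. Sieradzki \cite{Sie26} observed that it does not contain the Fiat--Naor algorithm, whose chains react to heavy images, and he extended the model so that it does. In both works, the lower bound is for uniformly random functions.

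\begin{theorem}[\cite{BBS06,Sie26}, informal]
\label{thm:bbs}
In these models, inverting $\Omega(N)$ images of a uniformly random function requires $TM^2=\tOm(N^2)$.
\end{theorem}

The proofs have two steps.
\begin{itemize}
\item They first show that about $N/M$ hidden states must be guessed, since otherwise the chains merge too often.
\item They then charge about $N/M$ queries for each guess. This uses the assumption that the number of steps spent on a guess is fixed before the walk begins.
\end{itemize}
The assumption in the second step matters. The recent prism tables of Naor and Sieradzki \cite{NS26} fall outside it, and they gain a factor of $\log N$ by using checkpoints to abandon wrong guesses early.

Sieradzki describes his theorem as a first step toward a lower bound matching the worst-case tradeoff of Fiat and Naor \cite[Section 1.3]{Sie26}. Taking the improvement of \cite{GGPS23} into account, the problem is the following.

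\begin{question}
\label{q:main}
Are there functions on which every chain-based algorithm needs $TM^2(M+T)=\tOm(N^3)$? In particular, is $TM^3=\tOm(N^3)$ necessary when $T\le M$?
\end{question}

We show that the answer is yes. We work with \emph{$(M,T)$-chain schemes} (\Cref{def:scheme,def:invert}), which extend Sieradzki's model. For a probability vector $p_1\ge\dots\ge p_N$, a \emph{random $p$-function} is obtained by picking a uniform permutation $h$ of $[N]$ and then, independently for each $x$, setting $f(x)=h(r)$ with probability $p_r$. Our hard functions come from an even mixture of the uniform law and Zipf's law.

\begin{theorem}
\label{thm:main}
Let $N$ be larger than an absolute constant, $\eps\in(0,1]$, and $\Lambda\coloneqq\lceil\eps^{-1}\log N\rceil$. Let $f$ be a random $p$-function, where
\[p_r=\frac1{2N}+\frac{1}{2r\sum_{j\le N}1/j}.\]
Let $M\ge\sqrt N$ and $T\ge1$ be integers with $TM^2(M+T)\le N^3/\Lambda^{35}$. Then
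\begin{itemize}
\item with probability at least $1-e^{-N/30}$, $f$ has at least $N/4$ images;
\item for every $(M,T)$-chain scheme, with probability at least $1-8e^{-M}$, there is no advice string with which the scheme inverts $\eps N$ images of $f$.
\end{itemize}
\end{theorem}

Thus the exponent $3/4$ is optimal for chain schemes, and worst-case functions are polynomially harder for them than uniformly random ones. A single distribution is hard along the entire curve. The model is also more permissive than that of \Cref{thm:bbs} in two respects.
\begin{itemize}
\item A guess may be tested by an arbitrary adaptive procedure, which can give up on a wrong guess at any time. This covers prism tables.
\item The online algorithm may begin with $T$ queries whose answers are shared by all of its guesses. This covers the algorithm of \cite{GGPS23}, which rebuilds the table of heavy images online.
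\end{itemize}
It is still a restricted model. In particular, different guesses do not share their later queries, and we keep the freshness condition of \cite{Sie26} (see \Cref{app:models}). The complexity of unrestricted inversion remains open.

We derive \Cref{thm:main} from a lower bound for every $p$.

\begin{theorem}
\label{thm:profile}
Let $N,\eps,\Lambda$ be as in \Cref{thm:main}, and let $M\ge\sqrt N$ and $T\ge1$ be integers. Let $p_1\ge\dots\ge p_N$ be any probability vector, and suppose that
\[TM^2\le\frac{qN^3}{\Lambda^{30}},\qquad\text{where}\qquad q\coloneqq\sum_{r\ge\Lambda^2(M+T)}p_r^2.\]
Then for every $(M,T)$-chain scheme, with probability at least $1-8e^{-M}$ over a random $p$-function, there is no advice string with which the scheme inverts $\eps N$ images.
\end{theorem}

This is a converse to the refined bound $TM^2=\tO(q^*N^3)$ of \cite{FN99,NS26}, where $q^*\ge1/N$ bounds the collision probability of the images that are not stored explicitly. Up to polylogarithmic factors, a chain scheme can avoid the $M+T$ heaviest images, and it pays for collisions at all the others.

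\subsection{Proof Overview}

In this overview, $\eps$ is constant and we ignore logarithms. As in \cite{BBS06}, we fix the advice and prove estimates that fail with probability well below $2^{-M}$.

For a value $y$, ask where each step of the chains \emph{would} have gone had its answer been $y$. Let $\Gamma(y)$ count the pairs of steps that would have gone to the same state. We estimate $\Gamma$ in three stages.

\paragraph{Fast inversion makes $\Gamma$ large.}
A correct guess is usually followed for more than $d\approx N/M$ steps, and the algorithm can afford only $T/d$ walks of that length. On the other hand, a procedure making $d$ queries cannot tell the true answer of a step from a random one, unless it repeats that step's query. We prove this by hiding a random $1/d$ fraction of $f$, a device from the compression arguments of De, Trevisan, and Tulsiani \cite{DTT10}. It follows that, for many $y$, a constant fraction of all steps would have sent $y$ to one of $T/d$ states. For these values, $\Gamma(y)\gtrsim N^2d/T\eqqcolon Q^2$.

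\paragraph{The same holds at heavy images.}
Take $H$ slightly larger than $M+T$ and consider the $H$ heaviest images. Their labels are random, so they sample fairly every set that has a description of much fewer than $H$ bits. The set on which $\Gamma$ is large need not have such a description. However, by the birthday paradox, a sample of only $N/Q\approx\sqrt{T/d}$ steps detects that $\Gamma(y)$ is large, and such a sample is short enough to describe.

\paragraph{Large $\Gamma$ at heavy images causes merges.}
Under Zipf's law, each of these images has probability at least about $1/H$. We show that the chains then merge about $Q^2/H$ times. Since $M$ chains can merge at most $M$ times, we get $Q^2\lesssim HM$, which rearranges to $TM^2(M+T)\gtrsim N^3$.

The difficulty in this last stage is that a chain might steer away from occupied states. Sieradzki handles this by a union bound over states, following Alon, Gurel-Gurevich, and Lubetzky \cite{AGL10}. At our parameters, the advice is long enough to list everything that any one state must avoid. We therefore take a union bound over \emph{sets} of future steps, and then average over a random set.

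\section{Preliminaries}

We write $\log$ for the base-$2$ logarithm and $[N]$ for $\{1,\dots,N\}$. The symbols $\tO$ and $\tOm$ hide factors polylogarithmic in $N$. A \emph{decision tree} is a deterministic procedure that makes finitely many adaptive queries to $f$. Computation is free. Our bounds hold for every deterministic scheme, so they extend to randomized schemes by fixing the coins.

\begin{definition}[Chain scheme]
\label{def:scheme}
An \emph{$(M,T)$-chain scheme} is fixed independently of $f$ and has an arbitrary set $\Sigma$ of states. Given advice $\tau\in\{0,1\}^M$, it runs a \emph{setup}, which is a decision tree depending on $\tau$ that makes at most $T$ queries. The advice and the answers to the setup form the \emph{context}. The context determines, in an arbitrary way,
\begin{itemize}
\item a query map $\chi:\Sigma\to[N]$ and a transition map $\delta:\Sigma\times[N]\to\Sigma$;
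\item a sequence of at most $M$ \emph{chains}, each given by a start state and a rule that stops the chain after finitely many steps, based on the answers it has seen;
\item for each $y\in[N]$, a list $R_1(y),R_2(y),\dots$ of at most $N$ distinct states, called \emph{guesses}, and for each guess $R_a(y)$ a decision tree $D_{y,a}$, called its \emph{test}.
\end{itemize}
A \emph{step} of a chain from state $\sigma$ queries $\chi(\sigma)$, receives the answer $y=f(\chi(\sigma))$, and moves to the \emph{exit state} $\delta(\sigma,y)$.
\end{definition}

We run the chains one after another, which orders all of their steps. A step is \emph{fresh} if its query was made neither by the setup nor by an earlier step. On challenge $y$, the online algorithm runs the setup and then the tests $D_{y,1},D_{y,2},\dots$ in order.

\begin{definition}[Inversion]
\label{def:invert}
Given $f$ and $\tau$, the scheme \emph{inverts} $y$ if there are a fresh step with answer $y$ and an index $a$ such that
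\begin{enumerate}
\item the exit state of the step is $R_a(y)$;
\item the test $D_{y,a}$ makes at least as many queries as there are later steps in the same chain;
\item the tests $D_{y,1},\dots,D_{y,a}$ make at most $T$ queries in total.
\end{enumerate}
\end{definition}

The second condition charges the correct guess for walking to the endpoint. Nothing is required of the tests of wrong guesses, and rebuilding the chain is free.

We use the following standard inequalities, always together with Markov's inequality.

\begin{lemma}
\label{lem:mgf}
Let $B_1,\dots,B_N$ be indicator variables adapted to a filtration, and let $b_i$ be the conditional expectation of $B_i$ given the past. Then
\[\E\exp\Big(\sum_i(B_i-2b_i)\Big)\le1\qquad\text{and}\qquad\E\exp\Big(\sum_i(b_i/2-B_i)\Big)\le1.\]
Also, if $E\subseteq[N]$ is fixed and $Y$ is a uniform $H$-element subset of $[N]$, then
\[\E\exp\Big(\frac{H|E|}{2N}-|Y\cap E|\Big)\le1.\]
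\end{lemma}
\begin{proof}
An indicator $B$ of mean $b$ has $\E e^{B}=1+(e-1)b\le e^{2b}$ and $\E e^{-B}=1-(1-1/e)b\le e^{-b/2}$. Iterating gives the first two claims. The second gives the third for $H$ samples with replacement. Sampling without replacement can only decrease the expectation of a convex function of the sum \cite[Theorem 4]{Hoe63}.
\end{proof}

For union bounds over subsets, we note that a set $U$ with $|U|\le e^w$ satisfies
\begin{equation}
\label{eq:subsets}
\sum_{J\subseteq U}e^{-w|J|}=(1+e^{-w})^{|U|}\le e.
\end{equation}

\section{Optimality of the Fiat--Naor Tradeoff for Chain Schemes}

Until the end of the proof of \Cref{thm:profile}, we assume its hypotheses and fix a scheme. We use freely that $\Lambda\ge\eps\Lambda\ge\log N$ exceeds any absolute constant. Since $p_r\le1/r$, we have $q\le1/(M+T)$, and hence
\begin{equation}
\label{eq:standing}
TM^2(M+T)\le N^3/\Lambda^{30}.
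\end{equation}
Set
\[u\coloneqq\frac{MT}N,\qquad k\coloneqq\lceil\Lambda u\rceil,\qquad w\coloneqq(k+3)\ln N,\qquad Q\coloneqq\frac N{\sqrt{\Lambda^9u}}.\]
We will need the estimates
\begin{equation}
\label{eq:params}
M\le\frac N{\Lambda^{10}},\qquad T\le\frac N{\Lambda^{15}},\qquad N\le Q^2,\qquad\Lambda w\le M,\qquad\frac{Nw}Q\le\sqrt{M(M+T)}.
\end{equation}
The first is immediate from \eqref{eq:standing}, which also gives $MT\le N^{3/2}/\Lambda^{15}$. As $M\ge\sqrt N$, this yields the second, and so $M\ge\sqrt N\ge\Lambda^{7.5}$. It also yields $u\le\sqrt N/\Lambda^{15}\le M/\Lambda^{15}$, which implies the third. The fourth follows from $w\le\Lambda^2(u+1)$. For the fifth, note that $u^3=MT\cdot(MT)^2/N^3\le MT/\Lambda^{30}$ and $Nw/Q\le2\Lambda^{6.5}\max\{1,u^{3/2}\}$.

Call a state \emph{simple} if it can be reached from some guess by fewer than $k$ transitions, using arbitrary answers. The set of simple states depends only on the context, and it has at most $N^{k+2}=e^w/N$ elements.

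Number the fresh steps taken from simple states as $1,\dots,n$, in order. Let $\sigma_i$, $x_i$, and $y_i$ be the state, query, and answer of step $i$. The $x_i$ are distinct, so the $\sigma_i$ are distinct and $n\le N$. Define the distribution $\nu$ by $\nu(h(r))=p_r$. For fixed $h$ and $\tau$, the answers seen before step $i$ determine $\sigma_i$, and conditioned on them $y_i$ has law $\nu$. When applying \Cref{lem:mgf} to these steps, we take all terms with $i>n$ to be zero.

For $y\in[N]$, partition $[n]$ into \emph{$y$-classes} according to the value of $\delta(\sigma_i,y)$, and let
\[\Gamma(y)\coloneqq\sum_{\text{$y$-classes $C$ with }|C|\ge2}|C|^2.\]

We first show that shallow decision trees behave on the true answers much as they do on random ones.

\begin{lemma}
\label{lem:hide}
Fix $h$ and $\tau$, and condition on the context. For each state $\sigma$ and each $y\in[N]$, let $g_{\sigma,y}$ be a decision tree with output in $\{0,1\}$ that makes at most $D$ queries, where $D\ge1$, and never queries $\chi(\sigma)$. For every $\lambda>0$, with probability at least $1-e^{-\lambda}$,
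\[\sum_{i\le n}g_{\sigma_i,y_i}(f)\le4\sum_{i\le n}\sum_y\nu(y)\,g_{\sigma_i,y}(f)+4D\lambda.\]
\end{lemma}
\begin{proof}
Write $A$ for the sum on the left and $A'$ for the double sum on the right. For $Z\subseteq[N]$, let $g^Z_{\sigma,y}$ indicate that $g_{\sigma,y}$, when run on $f$, makes no query in $Z$ and outputs $1$. This is determined by the values of $f$ outside $Z$. Put
\[B_i\coloneqq\mathbf 1(x_i\in Z)\,g^Z_{\sigma_i,y_i},\qquad b_i\coloneqq\mathbf 1(x_i\in Z)\sum_y\nu(y)\,g^Z_{\sigma_i,y}.\]
Fix $Z$, reveal $f$ outside $Z$, and then run the chains. If $x_i\in Z$, then $y_i$ still has conditional law $\nu$, because step $i$ is fresh. So $b_i$ is the conditional expectation of $B_i$, and \Cref{lem:mgf} gives $\E_f\exp(\sum_i(B_i-2b_i))\le1$.

Now let $Z$ contain each point independently with probability $\rho\coloneqq1/(2D)$. Since $g_{\sigma_i,y_i}$ does not query $x_i$, for every fixed $f$ we have
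\[\E_Z\sum_iB_i\ge\rho(1-\rho)^DA\ge\frac{\rho A}2,\qquad\E_Z\sum_ib_i\le\rho A'.\]
Jensen's inequality over $Z$ yields $\E_f\exp(\frac\rho2(A-4A'))\le1$. Hence $A-4A'>4D\lambda$ has probability at most $e^{-\lambda}$.
\end{proof}

Next, we use the bound on the online time to show that $\Gamma$ is often large.

\begin{lemma}
\label{lem:large}
With probability at least $1-e^{-M}$, every advice string with which the scheme inverts at least $\eps N$ images has $\Gamma(y)\ge\Lambda Q^2$ for at least $\eps N/4$ values $y$.
\end{lemma}
\begin{proof}
Let $d\coloneqq\lceil N/(\Lambda^3M)\rceil$, so that $dM\le2N/\Lambda^3$. If $\delta(\sigma,y)=R_a(y)$ for some $a$, write $a(\sigma,y)\coloneqq a$. Call the pair $(\sigma,y)$ \emph{marked} if $a(\sigma,y)$ is defined and the test $D_{y,a(\sigma,y)}$, when run on $f$, either makes more than $d$ queries or queries $\chi(\sigma)$. We can decide whether $(\sigma,y)$ is marked with at most $d$ queries, none of them $\chi(\sigma)$: simulate the test, and stop just before it would do either of these things.

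If $(\sigma_i,y_i)$ is marked, define the \emph{rank} of $i$ to be the number of $j\in[n]$ such that $(\sigma_j,y_i)$ is marked and $a(\sigma_j,y_i)\le a(\sigma_i,y_i)$.

\medskip\noindent\emph{Few steps have small rank.}
Let $J$ be a $\Lambda$-tuple of simple states. Say that $\sigma$ \emph{wins at $y$} if $(\sigma,y)$ is marked and $a(\sigma,y)<a(\omega,y)$ for every entry $\omega$ of $J$ with $(\omega,y)$ marked. Let $g^J_{\sigma,y}$ be the tree that decides which of these $\Lambda+1$ pairs are marked and outputs whether $\sigma$ wins, except that it halts with output $1$ if it is about to query $\chi(\sigma)$. It makes at most $2\Lambda d$ queries.

There are at most $e^{\Lambda w}\le e^M$ tuples $J$. Apply \Cref{lem:hide} with $\lambda=3M$, and take a union bound over $J$ and $\tau$. With probability at least $1-e^{-M}$, all of them satisfy
\begin{equation}
\label{eq:win}
\sum_ig^J_{\sigma_i,y_i}(f)\le4\sum_y\nu(y)\sum_ig^J_{\sigma_i,y}(f)+24\Lambda dM.
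\end{equation}
Fix such an outcome, and fix advice that inverts at least $\eps N$ images. If $n\ge1$, we average \eqref{eq:win} over a tuple $J$ of independent uniform elements of $\{\sigma_1,\dots,\sigma_n\}$.

For the right side, fix $y$. Among $\Lambda+1$ independent uniform elements, at most one wins against the others. So the expected number of $i$ for which $\sigma_i$ wins at $y$ is at most $n/(\Lambda+1)$. Deciding the marks of the entries of $J$ queries at most $\Lambda d$ points. Since the $x_i$ are distinct, at most $\Lambda d$ of the trees $g^J_{\sigma_i,y}$ halt early.

For the left side, if $i$ has rank at most $n/(2\Lambda)$, then $\sigma_i$ wins at $y_i$ with probability at least $1/2$, and a win always gives output $1$. The number of such $i$ is therefore at most
\[8\Big(\frac N\Lambda+\Lambda d\Big)+48\Lambda dM\le\frac{8N}\Lambda+\frac{112N}{\Lambda^2}\le\frac{\eps N}4.\]

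\medskip\noindent\emph{Many inverting steps have large rank.}
For each inverted image, choose one step as in \Cref{def:invert}. Every chosen step is among the last $T+1$ steps of its chain, and its exit state is a guess. So a chosen step is taken from a simple state whenever another chosen step precedes it in its chain by at most $k$ positions. This fails for at most $M+MT/k\le M+N/\Lambda$ chosen steps. In addition, at most $M(d+1)\le4N/\Lambda^3$ steps are followed by $d$ or fewer steps in their chain.

Discard both kinds. At least $\eps N/2$ chosen steps remain. Each is one of the steps $1,\dots,n$, and its pair $(\sigma_i,y_i)$ is marked because its test makes more than $d$ queries. In particular, $n\ge\eps N/2$. By the previous bound, at least $\eps N/4$ of these steps have rank greater than $n/(2\Lambda)\ge2N/\Lambda^2$. Their answers are distinct.

\medskip\noindent\emph{Large rank gives large $\Gamma$.}
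Let $i$ be such a step, and put $y=y_i$ and $a=a(\sigma_i,y)$. The tests $D_{y,1},\dots,D_{y,a}$ make at most $T$ queries in total, so they query $x_j$ for at most $T\le N/\Lambda^2$ indices $j$. For each other $j$ counted by the rank of $i$, the test $D_{y,a(\sigma_j,y)}$ makes more than $d$ queries. At most $T/d$ of the first $a$ tests do so. Thus at least $N/\Lambda^2$ indices lie in at most $T/d$ of the $y$-classes. Classes of size one contribute at most $N$ to the sum of squared sizes, so Cauchy--Schwarz gives
\[\Gamma(y)\ge\frac{N^2}{\Lambda^4}\cdot\frac dT-N\ge\Lambda^2Q^2-N\ge\Lambda Q^2.\qedhere\]
\end{proof}

The next lemma transfers this conclusion to the heaviest images.

\begin{lemma}
\label{lem:transfer}
Fix an integer $H$ with $\Lambda^2(M+T)\le H\le N$. With probability at least $1-3e^{-M}$ over $h$, the following holds for every $f$ and $\tau$. If $\Gamma(y)\ge\Lambda Q^2$ for at least $\eps N/4$ values $y$, then $\Gamma(y)\ge Q^2$ for at least $H/\Lambda$ of the values $h(1),\dots,h(H)$.
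\end{lemma}
\begin{proof}
Let $Y\coloneqq\{h(1),\dots,h(H)\}$. Given a context and a set $J$ of simple states, let
\[E_J\coloneqq\{y:\delta(\sigma,y)=\delta(\sigma',y)\text{ for some distinct }\sigma,\sigma'\in J\}.\]
There are at most $2^MN^T$ possible contexts. By \Cref{lem:mgf} and \eqref{eq:subsets}, with probability at least $1-3e^{-M}$, every context and every $J$ satisfy
\begin{equation}
\label{eq:sample}
|Y\cap E_J|\ge\frac{H|E_J|}{2N}-w|J|-2M-T\ln N.
\end{equation}

Fix such an $h$, and fix $f$ and $\tau$. Put each of $\sigma_1,\dots,\sigma_n$ in $J$ independently with probability $\rho\coloneqq3/(\sqrt\Lambda\,Q)\le1/Q$, and let $\psi(y)\coloneqq\Pr_J[y\in E_J]$. If $\Gamma(y)<Q^2$, a union bound over pairs gives
\[\psi(y)\le\rho^2\Gamma(y)/2\le5/\Lambda.\]

Suppose instead that $\Gamma(y)\ge\Lambda Q^2$. A $y$-class $C$ with $|C|\ge2$ splits into two parts of size at least $|C|/3$. The sample meets both parts with probability at least
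\[\big(1-e^{-\rho|C|/3}\big)^2\ge\frac14\min\Big\{1,\frac{|C|^2}{\Lambda Q^2}\Big\}.\]
These events are independent for different classes, and their probabilities sum to at least $1/4$. Hence $\psi(y)\ge1-e^{-1/4}\ge1/5$.

It follows that $\E|E_J|\ge\eps N/20$. Also $w\,\E|J|\le Nw/Q\le M+T$ by \eqref{eq:params}. Averaging \eqref{eq:sample} gives
\[\sum_{y\in Y}\psi(y)\ge\frac{\eps H}{40}-\Lambda(M+T)\ge\frac{\eps H}{40}-\frac H\Lambda\ge\frac{6H}\Lambda.\]
The values with $\Gamma(y)<Q^2$ contribute at most $5H/\Lambda$ to this sum, and each other value contributes at most $1$.
\end{proof}

We now bound $\Gamma$ from above by counting merges.

\begin{lemma}
\label{lem:merge}
Fix $h$ and $\theta>0$, and let $Y\coloneqq\{y:\nu(y)\ge\theta\}$. With probability at least $1-4e^{-M}$, every advice string satisfies
\[Q^2\cdot\nu\big(\{y\in Y:\Gamma(y)\ge Q^2\}\big)\le24\Lambda\Big(\frac{6M}\theta+3QM+Nw\Big).\]
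\end{lemma}
\begin{proof}
Since $\Gamma\le N^2$, we may assume $Q\le N$. Fix $\tau$ and condition on the context. We show that the bound fails with probability at most $(1+e)e^{-2M}$, which suffices for a union bound over $\tau$.

Call $j\in[n]$ a \emph{merge} if it has the same exit state as some $i<j$. There are at most $M$ merges. To see this, let $S$ be the set of states from which some chain takes a step, and let $\varphi(\sigma)\coloneqq\delta(\sigma,f(\chi(\sigma)))$. Every state of $S$ is a start state or lies in $\varphi(S)$, so $|S|-|\varphi(S)|\le M$. Removing from $S$ the states $\sigma_j$ of all merges $j$ does not change the image under $\varphi$, so the number of merges is at most $|S|-|\varphi(S)|$.

For $j\in[n]$, define
\[O_j\coloneqq\{y\in Y:y_i=y\text{ and }\delta(\sigma_i,y)=\delta(\sigma_j,y)\text{ for some }i<j\}.\]
This set is known before step $j$, and $y_j\in O_j$ implies that $j$ is a merge. By \Cref{lem:mgf}, except with probability $e^{-2M}$ we have $\frac12\sum_j\nu(O_j)\le M+2M$, and therefore
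\begin{equation}
\label{eq:occupied}
\sum_j|O_j|\le\frac{6M}\theta.
\end{equation}

Next, let $J$ be any set of pairs $(j,\sigma)$ with $j\in[N]$ and $\sigma$ simple. There are at most $e^w$ such pairs. Define
\[A^J_i\coloneqq\{y\in Y:\delta(\sigma_i,y)=\delta(\sigma,y)\text{ for some }(j,\sigma)\in J\text{ with }j>i\}.\]
For fixed $J$, this set is known before step $i$. By \Cref{lem:mgf} and \eqref{eq:subsets}, except with probability $e\cdot e^{-2M}$, every $J$ satisfies
\begin{equation}
\label{eq:future}
\big|\{i:y_i\in A^J_i\}\big|\ge\frac12\sum_i\nu(A^J_i)-w|J|-2M.
\end{equation}

Fix an $f$ for which \eqref{eq:occupied} and \eqref{eq:future} hold. Suppose that $J$ consists of pairs of the form $(j,\sigma_j)$. If $y_i\in A_i^J$ is witnessed by $(j,\sigma_j)$, then $y_i\in O_j$. Moreover, $j$ and $y_i$ determine the exit state of $i$, so at most one $i$ that is not a merge gives rise to a given pair $(j,y_i)$. Consequently,
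\begin{equation}
\label{eq:charge}
\big|\{i:y_i\in A^J_i\}\big|\le M+\sum_{(j,\sigma_j)\in J}|O_j|.
\end{equation}

Let $P$ be a power of two with $2\le P\le Q$, and let $m_P(y)$ be the total size of the $y$-classes with at least $P$ elements. Put each pair $(j,\sigma_j)$ in $J$ independently with probability $1/P$. In a $y$-class with at least $P$ elements, at least half of the indices $i$ are followed by at least $P/2$ others. For $y\in Y$, each such $i$ has $y\in A^J_i$ with probability at least $1-e^{-1/2}>1/3$. Hence
\[\E_J\sum_i\nu(A_i^J)\ge\frac16\sum_{y\in Y}\nu(y)\,m_P(y).\]
Average \eqref{eq:future} and \eqref{eq:charge} over $J$, use \eqref{eq:occupied}, and multiply by $12P$. This gives
\begin{equation}
\label{eq:scale}
\sum_{y\in Y}\nu(y)\,P\,m_P(y)\le12\Big(\frac{6M}\theta+3QM+Nw\Big).
\end{equation}

Finally, if $\Gamma(y)\ge Q^2$, then
\[\sum_PP\,m_P(y)\ge\sum_{|C|\ge2}|C|\cdot\frac{\min\{|C|,Q\}}2\ge\frac{Q^2}2,\]
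where $C$ ranges over the $y$-classes. Summing \eqref{eq:scale} over the at most $\log N\le\Lambda$ choices of $P$ completes the proof.
\end{proof}

The two theorems now follow.

\begin{proof}[Proof of \Cref{thm:profile}]
The hypothesis implies $q>0$. Split the sum defining $q$ into at most $\log N$ ranges of the form $H\le r<2H$, and take the range with the largest contribution. This gives an integer $H$ with $\Lambda^2(M+T)\le H\le N$ such that $\theta\coloneqq p_H$ satisfies $H\theta^2\ge q/\Lambda$. The hypothesis $TM^2\le qN^3/\Lambda^{30}$ is equivalent to $qQ^2\ge\Lambda^{21}M$. Therefore
\[H\theta^2Q^2\ge\Lambda^{20}M\qquad\text{and}\qquad H\theta Q\ge\Lambda^{10}\sqrt{HM}\ge\Lambda^{10}\sqrt{M(M+T)}.\]

With probability at least $1-8e^{-M}$, the conclusions of \Cref{lem:large,lem:transfer,lem:merge} all hold for these $H$ and $\theta$. Suppose that they do, and that some advice string inverts at least $\eps N$ images. By \Cref{lem:large,lem:transfer}, at least $H/\Lambda$ values $y$ have both $\nu(y)\ge\theta$ and $\Gamma(y)\ge Q^2$. Then \Cref{lem:merge} gives
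\[H\theta Q^2\le24\Lambda^2\Big(\frac{6M}\theta+3QM+Nw\Big).\]
Dividing by the left side and using \eqref{eq:params}, we obtain
\[1\le24\Lambda^2\Big(\frac{6M}{H\theta^2Q^2}+\frac{3M+Nw/Q}{H\theta Q}\Big)\le24\Lambda^2\Big(\frac6{\Lambda^{20}}+\frac4{\Lambda^{10}}\Big)<1,\]
a contradiction.
\end{proof}

\begin{proof}[Proof of \Cref{thm:main}]
Every $p_r$ is at least $1/(2N)$, so the expected number of images is at least $(1-e^{-1/2})N>0.39N$. Changing one value of $f$ changes the number of images by at most $1$. The first item follows from the bounded differences inequality \cite{McD89}, applied for fixed $h$.

For the second item, let $H_0\coloneqq\Lambda^2(M+T)$. The hypothesis implies \eqref{eq:standing}, and so $2H_0\le N$ by \eqref{eq:params}. Since $\sum_{j\le N}1/j\le\log N$, we have
\[q\ge\sum_{r=H_0}^{2H_0}p_r^2\ge\frac{H_0}{(4H_0\log N)^2}\ge\frac1{\Lambda^5(M+T)}.\]
Thus $TM^2\le qN^3/\Lambda^{30}$, and \Cref{thm:profile} applies.
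\end{proof}

\begin{remark}
For uniform $p$, a random $p$-function is a uniformly random function. If $M\ge\sqrt N$ and $TM^2\le N^2/\Lambda^{31}$, then $\Lambda^2(M+T)\le N/2$ and $q\ge1/(2N)$, so \Cref{thm:profile} applies. This extends \Cref{thm:bbs} to adaptive tests. In particular, no choice of checkpoints lets a chain scheme improve Hellman's tradeoff by more than a polylogarithmic factor.
\end{remark}

\begin{remark}
The bounds also apply to average online time. If a scheme eventually inverts $2\eps N$ images, then at least $\eps N$ of them take more than $T$ queries. Its expected time on $f(x)$, for uniform $x$, is therefore at least $\eps T$. For $M<\sqrt N$, padding the advice shows that $\tOm(N)$ queries are needed, which matches exhaustive search. We have not optimized the powers of $\Lambda$.
\end{remark}

\appendix
\section{Chain Schemes and Earlier Models}
\label{app:models}

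\subsection{Sieradzki's Model}

In \cite[Sections 2 and 5]{Sie26}, a chain moves between pairs $(y,s)$ consisting of an image and a hidden state. The next query depends on this pair and on the advice, and the next hidden state may also depend on the new answer. These pairs are our states. His ordered list of relevant states for $y$ is our list of guesses, and his tests walk for a prescribed number of steps. There is no setup. His reachability and freshness assumptions give the first two conditions and the freshness requirement of \Cref{def:invert}.

Our limit on the length of a list is harmless. Guesses that are tested for zero steps can be deleted, at the cost of at most $M$ inverted images, namely the endpoints. After that, only the first $T\le N$ guesses can be tested within time $T$.

\subsection{Relaxing Freshness}

Call a step \emph{locally fresh} if its query was made neither by the setup nor earlier in its own chain. When the chains have $\tO(N)$ steps in total, this weaker condition suffices for our lower bounds, up to polylogarithmic factors.

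\begin{lemma}
\label{lem:local}
For every $(M,T)$-chain scheme there is a $(2M,T)$-chain scheme with the following property. Let $\kappa\ge1$. Suppose that, for some $f$ and some advice, the chains of the first scheme have at most $\kappa N$ steps in total, and at least $\eps N$ images satisfy \Cref{def:invert} with ``locally fresh'' in place of ``fresh''. Then, with some advice, the second scheme inverts at least $\eps^2N/(16\kappa)$ images of $f$.
\end{lemma}
\begin{proof}
The second scheme uses its $M$ additional bits to say which chains to keep. Its setup, guesses, and tests are unchanged.

Choose one witnessing step for each of the given images. The queries of these steps are distinct, so at least $\eps N/2$ of the queries are each made by at most $2\kappa/\eps$ steps in total. Keep each chain independently with probability $\eps/(4\kappa)$. For each of these queries, with probability at least $\eps/(8\kappa)$ its witnessing chain is kept and every other chain that makes it is dropped. In that case the witnessing step is fresh. Some choice of chains attains the expectation.
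\end{proof}

\subsection{The Known Algorithms}

In the Fiat--Naor algorithm, a state is a triple $(j,y,b)$ consisting of a table number, the last image that was not heavy, and a retry counter. The query is a hash of this triple. On answer $y'$, the chain moves to $(j,y,b+1)$ if $y'$ is in the table of heavy images, and to $(j,y',0)$ otherwise. The guesses for $y$ are the states $(j,y,0)$, and a test walks forward for the length of a chain. The images in the table are inverted by lookup and are not counted by \Cref{def:invert}.

The other algorithms are variants of this description.
\begin{itemize}
\item Hellman's algorithm has no table of heavy images.
\item In rainbow tables, $j$ also records the current column.
\item In prism tables, a test also stops when a checkpoint rejects it. The checkpoints have no false negatives, so a correct guess reaches its endpoint.
\item In \cite{GGPS23}, the table of heavy images is computed by the setup.
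\end{itemize}
In all of these algorithms, the chains have $\tO(N)$ steps in total, as \Cref{lem:local} requires.

\end{document}
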